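\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\G}{\mathsf G}
\newcommand{\It}{{\widetilde I}}
\newcommand{\Jt}{{\widetilde J}}
\newcommand{\Sp}{{\widetilde{\mathbb S}^1_+}}
\newcommand{\Sm}{{\widetilde{\mathbb S}^1_-}}
\newcommand{\rf}{\mathfrak r}
\newcommand{\J}{\mathfrak J}
\newcommand{\im}{\mathbf i}
\newcommand{\id}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
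\newcommand{\Dom}{\mathcal D}
\newcommand{\Repd}{\mathrm{Rep}^{\mathrm d}(\mathcal A)}
\newcommand{\ovl}{\overline}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{A direct proof of the Bisognano-Wichmann theorems for rigid
categorical extensions and non-local extensions of conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We give a short proof of Gui's Bisognano-Wichmann theorem for the categorical
extension of a M\"obius covariant net over its dualized modules. We work with the
categorical $S$ operator itself and never embed the modules into a $C^*$-Frobenius
algebra. The analysis consists of one scaling limit, which proves positivity of
energy, and two analytic continuations in a strip. The modified Bisognano-Wichmann
theorem for non-local extensions then follows from a polar decomposition.
\end{abstract}

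\tableofcontents

\section{Introduction}

The categorical extension of a M\"obius covariant net $\A$, defined in \cite{Gui21a},
describes the bounded charged fields of $\A$. A vector $\xi$ of an $\A$-module $\Hs_i$,
localized in an interval $\It$ of the universal cover of $\mathbb S^1$, gives operators
$L(\xi,\It)$ and $R(\xi,\It)$ which fuse any module with $\Hs_i$ from the left and from
the right. The Bisognano-Wichmann (B-W) theorem \cite{BW75}, in its chiral form
\cite{BGL93,GF93}, says that the modular group and conjugation of $\A(I)$ are a dilation
group $\delta_I$ and a reflection. In \cite{Gui21b}, Gui proved the analogous statement
for charged fields. The purpose of this article is to give a simpler proof of it.

Let $\Repd$ be the category of dualizable M\"obius covariant modules with chosen standard
duals. (Definitions are recalled in Sections \ref{s1} and \ref{s5}.) For $\Hs_i$ in
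$\Repd$, the role of Tomita's operator is played by the antilinear map
\begin{align*}
S_\It:\Hs_i(I)\rightarrow\Hs_{\ovl i},\qquad S_\It\xi=L(\xi,\It)^*\coev_{i,\ovl i}\Omega.
\end{align*}
It is preclosed, and its closure has a polar decomposition $\J_\It\Delta_\It^{1/2}$. Let
$\Theta=\J_\Sp$ belong to the upper semi-circle, and let $\rf(z)=\ovl z$. The main results
of \cite{Gui21b} are the following two theorems.

\begin{thm}[Categorical B-W theorem]\label{main1}
Let $\A$ be an irreducible M\"obius covariant net, and let $\It$ be an arg-valued interval.
On every object of $\Repd$ the following hold.

(a) (Geometric modular theorem) $\Delta_\It^{\im t}=\delta_I(-2\pi t)$ for all
$t\in\mathbb R$.

(b) (PCT theorem) $\Theta g\Theta=\rf g\rf$ for all $g\in\widetilde{\mathrm{PSU}}(1,1)$.
For all $\Hs_i$ in $\Repd$ and $\xi\in\Hs_i(I)$,
\begin{align*}
\Theta\Hs_i(I)=\Hs_{\ovl i}(\rf I),\qquad \Theta L(\xi,\It)\Theta=R(\Theta\xi,\rf\It).
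\end{align*}
\end{thm}

\begin{thm}[Modified non-local B-W theorem]\label{main2}
Let $Q=(\Hs_a,\mu,\iota)$ be any $C^*$-Frobenius algebra in $\Repd$, with reflection
operator $\epsilon$ and non-local extensions $\B,\B'$. Let $D_\It,D'_\It$ be the modular
operators of $\B(\It),\B'(\It)$ for the vector $\iota\Omega$.

(a) For all $t\in\mathbb R$,
\begin{align*}
D_\It^{\im t}=(\epsilon^*\epsilon)^{\im t}\delta_I(-2\pi t),\qquad
(D'_\It)^{\im t}=(\epsilon^*\epsilon)^{-\im t}\delta_I(-2\pi t).
\end{align*}

(b) The modular conjugation of $\B(\Sp)$ is $\Theta^Q=\Theta\epsilon(\epsilon^*\epsilon)^{-1/2}$.
It satisfies $\Theta^Qg\Theta^Q=\rf g\rf$ for all $g\in\widetilde{\mathrm{PSU}}(1,1)$, and
$\Theta^Q\B(\It)\Theta^Q=\B'(\rf\It)$.
\end{thm}

The proof in \cite{Gui21b} passes back and forth between these theorems. Each module is
embedded into a standard $C^*$-Frobenius algebra, Tomita-Takesaki theory and Borchers'
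theorem are applied to the resulting non-local net, and the conclusions are carried back
through strongly commuting diagrams of closed operators. Even the preclosedness of $S_\It$
is obtained in this way. That proof also quotes the positivity of energy in dualizable
modules from \cite{BCL98}, where it is derived from Longo's version \cite{Lon97} of
Theorem \ref{main1}(a).

We prove Theorem \ref{main1} first, with none of these tools quoted. There are three steps.
\begin{itemize}
\item The locality axiom gives in one line an operator contained in $S_\It^*$ that differs
from $S_{\It'}$ by a unitary. In particular $S_\It$ is preclosed.
\item Rescaling a unitary charged field shows that the energy is positive. Borchers'
commutation relations, whose short proof we include, then hold for the closed involution
$S_\It$. Together with the first step they give part (a).
\item By (a), the modular group acts on the charged fields. One analytic continuation then
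turns the algebraic rule $S(L(\xi)\eta)=L(S\eta)S\xi$ into part (b).
\end{itemize}
Theorem \ref{main2} follows because the Tomita operator of $\B(\It)$ is $S_\It\epsilon$.

The proof of Theorem \ref{main1} takes as given only the existence of the categorical
extension and the standard facts on the vacuum sector and on duals listed in Section
\ref{s1}. Tomita's commutation theorem is invoked once, for Theorem \ref{main2}(b).
No result of \cite{Gui21b} is assumed.

We now say which ideas come from earlier work.
\begin{itemize}
\item Lemma \ref{prod}, Proposition \ref{cov}(a,b), Proposition \ref{alg}(a,b,d) and
Proposition \ref{haag} are in \cite{Gui21b}, and we reprove them by essentially the same
computations. That the unitarity of the twist is the key to part (a) was also seen there.
\item Versions of Theorem \ref{main1} in the language of endomorphisms appear in
\cite{FRS92,Joer96,GL96,Lon97}. Theorem \ref{main2} for irreducible $Q$ is in \cite{LR04}.
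Borchers' relations for an involution on charged fields were studied by Mund
\cite{Mun08,Mun09}.
\item Lemma \ref{borchers} is Borchers' theorem \cite{Bor92} in Longo's form for real
subspaces \cite{Lon08}, with Florig's proof \cite{Flo98}. The deduction of (a) from it is a
variant of the argument for nets of standard subspaces in \cite{Lon08}. See \cite{MNO26} for a
general theorem on twisted-local nets of this kind.
\item Proposition \ref{pos} is due to \cite{BCL98}, following \cite{DHR74}. Our proof adapts
the rescaling in Mautner's lemma; an idea of this type is used for local intertwiners in
\cite{GL96}. Lemma \ref{strip} is modeled on the identity $JxJy\Omega=yJx\Omega$ for Tomita
algebras \cite[Ch.~VI]{Tak02}.
\end{itemize}

Section \ref{s1} fixes the setting, and Section \ref{s2} treats the algebra of the $S$ and
$F$ operators. The two parts of Theorem \ref{main1} are proved in Sections \ref{s3} and
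\ref{s4}, and Theorem \ref{main2} in Section \ref{s5}. The appendix shows that fusion
products and duals are M\"obius covariant, which is needed already to state the theorems.

\section{Backgrounds}\label{s1}

Inner products are linear in the first variable. An \textbf{interval} $I$ is a non-empty,
non-dense open arc of $\mathbb S^1$, and $I'$ is the interior of its complement. An
\textbf{arg-valued interval} $\It=(\theta_1,\theta_2)$ is a lift of $I$ to the universal cover
$\mathbb R$. Its \textbf{clockwise complement} is $\It'=(\theta_2-2\pi,\theta_1)$. The group
$\G=\widetilde{\mathrm{PSU}}(1,1)$ acts transitively on arg-valued intervals. The reflection
$\rf$ lifts to $\theta\mapsto-\theta$, and $g\mapsto\rf g\rf$ is an automorphism of $\G$. We
put $\Sp=(0,\pi)$ and $\Sm=(-\pi,0)=\rf\Sp=(\Sp)'$.

Let $\varrho(t)$ be the rotation $\theta\mapsto\theta+t$. In the coordinate $x=\tan(\theta/2)$,
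define one-parameter subgroups of $\G$ by $\delta(s)x=e^sx$, $\tau_+(a)x=x+a$ and
$\tau_-(a)=\varrho(\pi)\tau_+(a)\varrho(-\pi)$. Since one-parameter subgroups lift uniquely,
the relations
\begin{align}\label{group}
\delta(s)\tau_\pm(a)\delta(-s)=\tau_\pm(e^{\pm s}a),\quad
\rf\tau_\pm(a)\rf=\tau_\pm(-a),\quad
\varrho(-\pi)\delta(s)\varrho(\pi)=\delta(-s)
\end{align}
hold in $\G$. We have $\delta(s)\Sp=\Sp$, and $\tau_\pm(\pm a)\Sp\subset\Sp$ for $a\geq0$.
If $\It=g\Sp$ we set $\delta_I(s)=g\delta(s)g^{-1}$. Thus $\delta_{I'}(s)=\delta_I(-s)$.

Throughout, $\A$ is an \textbf{irreducible M\"obius covariant net}. This is an isotonous, local
family of von Neumann algebras $\A(I)$ on a separable Hilbert space $\Hs_0$, covariant under a
positive energy representation of $\mathrm{PSU}(1,1)$ whose invariant vectors are the multiples
of a cyclic unit vector $\Omega$. We use the following facts \cite[Sec.~1]{GL96}: $\Omega$ is
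cyclic for each $\A(I)$; $\A(I)'=\A(I')$; $\A(I)$ is a type III factor unless
$\Hs_0=\mathbb C$; and $\tau_+$ has positive generator on $\Hs_0$.

An \textbf{$\A$-module} is a separable Hilbert space $\Hs_i$ with compatible normal
representations $\pi_{i,I}$ of the $\A(I)$. It is \textbf{M\"obius covariant} if it carries a
strongly continuous unitary representation of $\G$ with
$g\pi_{i,I}(x)g^{-1}=\pi_{i,gI}(gxg^{-1})$. No spectrum condition is imposed. The space
$\Hs_i(I)=\Hom_{\A(I')}(\Hs_0,\Hs_i)\Omega$ is dense in $\Hs_i$, and $\Hs_0(I)=\A(I)\Omega$.

\subsection*{Categorical extensions}

Connes fusion $\boxtimes$ makes the $\A$-modules a braided $C^*$-tensor category, which we treat
as strict. Its unit is $\Hs_0$ and its unitary braiding is denoted by $\beta$. By
\cite[Sec.~3.1--3.3]{Gui21a}, whose construction does not use diffeomorphism covariance, each
$\xi\in\Hs_i(I)$ defines on every module $\Hs_k$ bounded operators
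\begin{align*}
L(\xi,\It):\Hs_k\rightarrow\Hs_i\boxtimes\Hs_k,\qquad
R(\xi,\It):\Hs_k\rightarrow\Hs_k\boxtimes\Hs_i.
\end{align*}
They intertwine $\A(I')$ and have the following properties.
\begin{itemize}
\item (Isotony) They do not change when $\It$ is enlarged.
\item (Functoriality) For morphisms $T_1,T_2$ we have
$(T_1\otimes T_2)L(\xi,\It)=L(T_1\xi,\It)T_2$ and
$(T_2\otimes T_1)R(\xi,\It)=R(T_1\xi,\It)T_2$.
\item (State-field correspondence) $L(\xi,\It)\Omega=R(\xi,\It)\Omega=\xi$. For $x\in\A(I)$,
both $L(x\Omega,\It)$ and $R(x\Omega,\It)$ act on $\Hs_k$ as $\pi_{k,I}(x)$.
\item (Density) $L(\Hs_i(I),\It)\Hs_k$ is total in $\Hs_i\boxtimes\Hs_k$.
\item (Locality) For $\eta\in\Hs_j(I')$, the operator $R(\eta,\It')$ commutes with
$L(\xi,\It)$ and with $L(\xi,\It)^*$.
\item (Braiding) $R(\xi,\It)=\beta_{i,k}L(\xi,\It)$ on $\Hs_k$.
\end{itemize}
When $\It$ is fixed we write $L(\xi)$ for $L(\xi,\It)$. Note that $L(\xi)|_{\Hs_0}$ is the only
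intertwiner of $\A(I')$ sending $\Omega$ to $\xi$. Applying locality to $\Omega$ gives
\begin{align}\label{swap}
L(\xi,\It)\eta=R(\eta,\It')\xi\qquad(\xi\in\Hs_i(I),\ \eta\in\Hs_j(I')).
\end{align}

\begin{lm}\label{prod}
Let $\xi\in\Hs_i(I)$, $\eta\in\Hs_j(I)$ and $\psi\in(\Hs_i\boxtimes\Hs_j)(I)$. Then
$L(\xi)\eta\in(\Hs_i\boxtimes\Hs_j)(I)$, $L(\xi)^*\psi\in\Hs_j(I)$, and on every module
\begin{align*}
L(\xi)L(\eta)=L(L(\xi)\eta),\qquad L(\xi)^*L(\psi)=L(L(\xi)^*\psi).
\end{align*}
\end{lm}

\begin{proof}
Let $X$ be $L(\xi)L(\eta)$ or $L(\xi)^*L(\psi)$. It intertwines $\A(I')$, so $X\Omega$ is
localized in $I$. For $\chi\in\Hs_k(I')$, locality and \eqref{swap} give
$X\chi=XR(\chi,\It')\Omega=R(\chi,\It')X\Omega=L(X\Omega)\chi$.
\end{proof}

\subsection*{Dualized objects}

A module $\Hs_i$ is \textbf{dualizable} if there are a module $\Hs_{\ovl i}$ and morphisms
$\ev_{i,\ovl i}:\Hs_i\boxtimes\Hs_{\ovl i}\rightarrow\Hs_0$ and
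$\ev_{\ovl i,i}:\Hs_{\ovl i}\boxtimes\Hs_i\rightarrow\Hs_0$, with adjoints $\coev_{i,\ovl i}$ and
$\coev_{\ovl i,i}$, such that
\begin{align}\label{conj}
(\ev_{i,\ovl i}\otimes\id_i)(\id_i\otimes\coev_{\ovl i,i})=\id_i,\qquad
(\ev_{\ovl i,i}\otimes\id_{\ovl i})(\id_{\ovl i}\otimes\coev_{i,\ovl i})=\id_{\ovl i}.
\end{align}
These evaluations are \textbf{standard} if
$\ev_{i,\ovl i}(T\otimes\id)\coev_{i,\ovl i}=\ev_{\ovl i,i}(\id\otimes T)\coev_{\ovl i,i}$ for all
$T\in\End_\A(\Hs_i)$. We use these facts from \cite{LR97,Mueg00}. Morphism spaces between
dualizable objects are finite dimensional. Standard evaluations exist, are unique up to a unitary
morphism between the duals, and are stable under tensor products. For standard evaluations, the
\textbf{twist} $\vartheta\in\End_\A(\Hs_{\ovl i})$ determined by
\begin{align}\label{twist}
\beta_{i,\ovl i}^{-1}\,\coev_{\ovl i,i}=(\id_i\otimes\vartheta)\,\coev_{i,\ovl i}
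\end{align}
is unitary.

An object of $\Repd$ is a dualizable M\"obius covariant module together with a dual and standard
evaluations. As in \cite{Gui21b}, $\Hs_0$ is its own dual, the dual of $\Hs_{\ovl i}$ is $\Hs_i$
with the same evaluations, and the dual of $\Hs_i\boxtimes\Hs_j$ is
$\Hs_{\ovl j}\boxtimes\Hs_{\ovl i}$ with
\begin{align}\label{nest}
\coev_{i\boxtimes j,\ovl j\boxtimes\ovl i}
=(\id_i\otimes\coev_{j,\ovl j}\otimes\id_{\ovl i})\,\coev_{i,\ovl i}.
\end{align}
These conventions make sense by the next proposition, which is proved in the appendix.

\begin{pp}\label{cov}
Let $\Hs_i,\Hs_j$ be dualizable and M\"obius covariant.

(a) Their representations of $\G$ are unique, and are intertwined by every morphism.

(b) $\Hs_i\boxtimes\Hs_j$ is M\"obius covariant, and on $\Hs_j$ we have
$gL(\xi,\It)g^{-1}=L(g\xi,g\It)$ and $gR(\xi,\It)g^{-1}=R(g\xi,g\It)$ for $\xi\in\Hs_i(I)$.

(c) $\Hs_{\ovl i}$ is M\"obius covariant.
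\end{pp}

\section{Categorical modular operators and conjugations}\label{s2}

For a dualizable $\Hs_i$ with standard evaluations and $\xi\in\Hs_i(I)$, put
\begin{align*}
S_\It\xi=L(\xi,\It)^*\coev_{i,\ovl i}\Omega,\qquad F_\It\xi=R(\xi,\It)^*\coev_{\ovl i,i}\Omega.
\end{align*}
By Lemma \ref{prod}, $S_\It\xi\in\Hs_{\ovl i}(I)$. The following identities do not involve
M\"obius covariance.

\begin{pp}\label{alg}
Write $S=S_\It$. Let $\xi\in\Hs_i(I)$, $\eta\in\Hs_j(I)$ and $\chi\in\Hs_{\ovl i}(I')$.

(a) $L(S\xi)=L(\xi)^*(\coev_{i,\ovl i}\otimes\id_k)$ on every module $\Hs_k$.

(b) $SS\xi=\xi$.

(c) $S(L(\xi)\eta)=L(S\eta)S\xi$.

(d) $F_\It\xi=\vartheta S\xi$.

(e) $\bk{\chi|S\xi}=\bk{\xi|F_{\It'}\chi}$.
\end{pp}

\begin{proof}
By Lemma \ref{prod}, $L(S\xi)=L(\xi)^*L(\coev_{i,\ovl i}\Omega)$, and functoriality gives (a).
The adjoint of (a), functoriality and \eqref{conj} give
\begin{align*}
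SS\xi=(\ev_{i,\ovl i}\otimes\id_i)L(\xi)\coev_{\ovl i,i}\Omega
=(\ev_{i,\ovl i}\otimes\id_i)(\id_i\otimes\coev_{\ovl i,i})\xi=\xi.
\end{align*}
For (c), use Lemma \ref{prod}, \eqref{nest}, functoriality and (a):
\begin{align*}
S(L(\xi)\eta)&=L(\eta)^*L(\xi)^*(\id_i\otimes\coev_{j,\ovl j}\otimes\id_{\ovl i})\coev_{i,\ovl i}\Omega\\
&=L(\eta)^*(\coev_{j,\ovl j}\otimes\id_{\ovl i})S\xi=L(S\eta)S\xi.
\end{align*}
By the braiding axiom and \eqref{twist},
$F_\It\xi=L(\xi)^*(\id_i\otimes\vartheta)\coev_{i,\ovl i}\Omega=\vartheta S\xi$. Finally, by
\eqref{swap},
\begin{equation*}
\bk{\chi|S\xi}=\bk{L(\xi)\chi|\coev_{i,\ovl i}\Omega}
=\bk{R(\chi,\It')\xi|\coev_{i,\ovl i}\Omega}=\bk{\xi|F_{\It'}\chi}.\qedhere
\end{equation*}
\end{proof}

From now on all modules are objects of $\Repd$. By (e), $S_\It$ has a densely defined adjoint,
so it is preclosed. By (d), so is $F_\It$. We denote the closures by the same letters. Then
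\begin{align}\label{local}
\vartheta S_{\It'}=F_{\It'}\subset S_\It^*.
\end{align}
Proposition \ref{cov} and isotony give
\begin{align}\label{covS}
gS_\It g^{-1}=S_{g\It},\qquad S_\Jt\subset S_\It\quad\text{if }\Jt\subset\It.
\end{align}

Let $S=S_\It$ act on $\Ks=\Hs_i\oplus\Hs_{\ovl i}$, exchanging the summands. By (b) it is a closed
antilinear involution. Write its polar decomposition as $S=\J\Delta^{1/2}$. Then $\Delta$ preserves
the summands and $\J$ exchanges them; their blocks are the operators $\Delta_\It$ and $\J_\It$ of the
introduction. Since $S=S^{-1}$, uniqueness of the polar decomposition gives
\begin{align}\label{polar}
\J^2=\id,\qquad S=\Delta^{-1/2}\J,\qquad S^*=\J\Delta^{-1/2},\qquad \J\Delta^{\im t}=\Delta^{\im t}\J.
\end{align}

\section{The geometric modular theorem}\label{s3}

In this section $\It=\Sp$, so that $S=S_\It=\Theta\Delta^{1/2}$. By \eqref{covS},
\begin{align}\label{semi}
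gS\subset Sg\qquad\text{whenever }g\It\subset\It.
\end{align}

\begin{pp}\label{pos}
On every object $\Hs_i$ of $\Repd$, the generators of $\tau_+$ and $\tau_-$ are positive.
\end{pp}

\begin{proof}
The two groups are conjugate, so we consider $\tau=\tau_+$. If $\Hs_0=\mathbb C$, then $\G$ acts
trivially on $\Hs_i$ by Proposition \ref{cov}(a). Otherwise $\A(I')$ is a type III factor, and for
$\Hs_i\neq0$ there is a unitary $Z\in\Hom_{\A(I')}(\Hs_0,\Hs_i)$. Put $\zeta=Z\Omega$ and
$Z_s=\delta(s)Z\delta(-s)$. We claim that for $a\geq 0$,
\begin{align}\label{limit}
Z_s\tau(a)Z_s^*\rightarrow\tau(a)\quad\text{strongly on $\Hs_i$ as }s\rightarrow+\infty.
\end{align}

The operator $X_s=\tau(a)Z_s\tau(-a)-Z_s$ has norm at most $2$ and intertwines $\A(I')$. So
$X_s=L(\chi_s)|_{\Hs_0}$, where $\chi_s=(\tau(a)-1)\delta(s)\zeta$. By \eqref{semi} and
\eqref{group},
\begin{align*}
S\chi_s=\delta(s)\big(\tau(e^{-s}a)-1\big)S\zeta\rightarrow0.
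\end{align*}
For $\eta\in\Hs_i(I')$, Proposition \ref{alg}(a,b) and \eqref{swap} now give
\begin{align*}
X_s^*\eta=\ev_{\ovl i,i}L(S\chi_s)\eta=\ev_{\ovl i,i}R(\eta,\It')S\chi_s\rightarrow0.
\end{align*}
Hence $X_s^*\rightarrow0$ strongly. Since $Z_s\tau(a)Z_s^*-\tau(a)=Z_sX_s^*\tau(a)$, this proves
\eqref{limit}. All operators in \eqref{limit} are unitary, so it holds for $a<0$ as well.

Let $f$ be a Schwartz function with $\int f(a)e^{\im ap}da=0$ for all $p\geq0$. Then
$\int f(a)\tau(a)da$ vanishes on $\Hs_0$. By \eqref{limit} and dominated convergence it vanishes on
$\Hs_i$. So the generator has no negative spectrum on $\Hs_i$.
\end{proof}

\begin{lm}\label{borchers}
On $\Ks=\Hs_i\oplus\Hs_{\ovl i}$ we have, for all $g\in\G$ and $t\in\mathbb R$,
\begin{align}\label{bor}
\Delta^{\im t}g\Delta^{-\im t}=\delta(-2\pi t)\,g\,\delta(2\pi t),\qquad\Theta g\Theta=\rf g\rf.
\end{align}
\end{lm}

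\begin{proof}
Consider the real subspaces $K=\ker(S-1)$ and $K'=\ker(S^*-1)$. By \eqref{polar}, $K'=\Theta K$, and
both are invariant under $\Delta^{\im t}$. They are total, since $K+\im K=\Dom(S)$. For $\xi\in K$ and
$\eta\in K'$ the number $\bk{\xi|\eta}$ is real, and $\Delta^{1/2}\xi=\Theta\xi$,
$\Delta^{-1/2}\eta=\Theta\eta$.

Fix a sign $\kappa=\pm1$ and put $U(a)=\tau_\kappa(\kappa a)$. By \eqref{semi}, $U(a)K\subset K$ for
$a\geq0$. By Proposition \ref{pos}, $U$ extends to a strongly continuous family of contractions on the
half-plane $\kappa\operatorname{Im}w\geq0$, holomorphic in the interior. For $a>0$, $\xi\in K$ and
$\eta\in K'$, the function
\begin{align*}
f(z)=\bk{U(e^{2\pi\kappa z}a)\Delta^{-\im z}\xi\,|\,\Delta^{-\im\ovl z}\eta}
\end{align*}
is therefore bounded and continuous on $0\leq\operatorname{Im}z\leq\frac12$, and holomorphic inside. It
is real on $\mathbb R$. It is also real on $\mathbb R+\frac\im2$, where
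\begin{align*}
f(t+\tfrac\im2)=\bk{\Delta^{-\im t}\Theta\xi\,|\,U(e^{2\pi\kappa t}a)\Delta^{-\im t}\Theta\eta}
\end{align*}
pairs a vector of $K'$ with one of $K$. By Schwarz reflection and Liouville's theorem, $f$ is constant.
As $K$ and $K'$ are total, the equalities $f(t)=f(0)$ and $\ovl{f(\im/2)}=f(0)$ give
\begin{align*}
\Delta^{\im t}U(e^{2\pi\kappa t}a)\Delta^{-\im t}=U(a),\qquad\Theta U(-a)\Theta=U(a).
\end{align*}
By \eqref{group}, this is \eqref{bor} for the elements of $\tau_\pm$. The elements $g$ satisfying
\eqref{bor} form a closed subgroup of the connected group $\G$, and the generators of $\tau_\pm$ generate
the Lie algebra of $\G$. So this subgroup is $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a)]
We work on $\Ks$. Put $\Delta_-=\Delta_{\It'}$. By \eqref{covS}, $\Delta_-=\varrho(-\pi)\Delta\varrho(\pi)$.
So \eqref{bor} for $g=\varrho(\pi)$ and \eqref{group} give
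\begin{align}\label{ratio}
\Delta_-^{\im t}\Delta^{-\im t}=\varrho(-\pi)\delta(-2\pi t)\varrho(\pi)\delta(2\pi t)=\delta(4\pi t).
\end{align}
By \eqref{covS}, $\Delta$ commutes with the dilations. Hence, by \eqref{ratio}, $\Delta$ and $\Delta_-$
commute strongly. The union of their joint spectral subspaces for the squares $[1/n,n]^2$ is then a core
for both $\Delta_-^{1/2}$ and $\Delta^{-1/2}$.

Since $\vartheta$ is unitary, these two operators are the absolute values of $F_{\It'}$ and $S^*$. So
$F_{\It'}$ and $S^*$ have a common core, on which they agree by \eqref{local}. Therefore
\begin{align}\label{dual}
F_{\It'}=S^*,\qquad\Delta_-=\Delta^{-1}.
\end{align}
Now \eqref{ratio} reads $\Delta^{-2\im t}=\delta(4\pi t)$, which is the claim for $\Sp$. Conjugation by
elements of $\G$ gives it for all arg-valued intervals.
\end{proof}

\begin{rem}
Comparing the antiunitary parts in \eqref{dual} gives $\vartheta\varrho(-\pi)\Theta\varrho(\pi)=\Theta$.
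By \eqref{bor}, this is the spin-statistics relation $\vartheta=\varrho(2\pi)$ of \cite{GL96}.
\end{rem}

\section{The PCT theorem}\label{s4}

We keep $\It=\Sp$. By Theorem \ref{main1}(a) and Proposition \ref{cov}(b), if $\eta\in\Hs_j(I)$ then
\begin{align}\label{flow}
\eta_t:=\Delta^{\im t}\eta\in\Hs_j(I),\qquad L(\eta_t)=\Delta^{\im t}L(\eta)\Delta^{-\im t}.
\end{align}

\begin{lm}\label{strip}
For $\xi\in\Hs_i(I)$ and $\eta\in\Hs_j(I)$ we have $\Theta L(\xi)\Theta\eta=L(\eta)\Theta\xi$ in
$\Hs_j\boxtimes\Hs_{\ovl i}$.
\end{lm}

\begin{proof}
Let $\zeta\in\Hs_j\boxtimes\Hs_{\ovl i}$ be in $\Dom(\Delta^{1/2})$. We have $\eta\in\Dom(\Delta^{1/2})$,
and $\Theta\xi\in\Dom(\Delta^{-1/2})$ with $\Delta^{-1/2}\Theta\xi=S\xi$. So the functions
\begin{align*}
f_1(z)=\bk{\Theta L(\xi)\Theta\Delta^{\im z}\eta\,|\,\zeta},\qquad
f_2(z)=\bk{L(\eta)\Delta^{-\im z}\Theta\xi\,|\,\Delta^{-\im\ovl z}\zeta}
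\end{align*}
are continuous on $-\frac12\leq\operatorname{Im}z\leq0$ and holomorphic inside. By Proposition
\ref{alg}(b,c), $L(\xi)S\eta_t=S(L(\eta_t)S\xi)$. Using this, $\Theta S=\Delta^{1/2}$ and \eqref{flow},
we find
\begin{align*}
f_1(t-\tfrac\im2)&=\bk{\Theta L(\xi)S\eta_t|\zeta}=\bk{\Delta^{1/2}L(\eta_t)S\xi|\zeta}\\
&=\bk{L(\eta)\Delta^{-\im t}S\xi\,|\,\Delta^{-\im t}\Delta^{1/2}\zeta}=f_2(t-\tfrac\im2).
\end{align*}
Thus $f_1-f_2$ vanishes on one edge of the strip. By Schwarz reflection it vanishes identically. Take $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b)]
The relation $\Theta g\Theta=\rf g\rf$ is part of Lemma \ref{borchers}. Let $\xi\in\Hs_i(I)$. Lemma
\ref{strip} for $\Hs_j=\Hs_0$ says that $\Theta L(\xi)\Theta x\Omega=x\Theta\xi$ for all $x\in\A(I)$. So
the bounded operator $\Theta L(\xi)\Theta|_{\Hs_0}$ intertwines $\A(I)$ and sends $\Omega$ to $\Theta\xi$.
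This means that $\Theta\xi\in\Hs_{\ovl i}(I')$. For arbitrary $\Hs_j$ and $\eta\in\Hs_j(I)$, Lemma
\ref{strip} and \eqref{swap} then give
\begin{align*}
\Theta L(\xi,\It)\Theta\eta=L(\eta,\It)\Theta\xi=R(\Theta\xi,\It')\eta.
\end{align*}
Since $\It'=\rf\It$ and $\Hs_j(I)$ is dense, $\Theta L(\xi,\It)\Theta=R(\Theta\xi,\rf\It)$.

Conjugate this identity by $\rf g\rf$ and use $(\rf g\rf)\Theta=\Theta g$. We obtain
$\Theta g\xi\in\Hs_{\ovl i}(\rf gI)$ and $\Theta L(g\xi,g\It)\Theta=R(\Theta g\xi,\rf g\It)$, which is the
claim for the arbitrary arg-valued interval $g\It$. The inclusions
$\Theta\Hs_i(J)\subset\Hs_{\ovl i}(\rf J)$ so obtained are equalities because $\Theta^2=\id$.
\end{proof}

\section{Non-local extensions}\label{s5}

A \textbf{$C^*$-Frobenius algebra} $Q=(\Hs_a,\mu,\iota)$ in $\Repd$ consists of an associative product
$\mu\in\Hom_\A(\Hs_a\boxtimes\Hs_a,\Hs_a)$ with unit $\iota\in\Hom_\A(\Hs_0,\Hs_a)$, such that
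$\mu^*\mu=(\id_a\otimes\mu)(\mu^*\otimes\id_a)$. These axioms make $\iota^*\mu$ an evaluation between
$\Hs_a$ and itself, not necessarily standard. Hence there is a unique invertible
$\epsilon\in\Hom_\A(\Hs_a,\Hs_{\ovl a})$, the \textbf{reflection operator}, with
\begin{align}\label{eps}
\ev_{\ovl a,a}(\epsilon\otimes\id_a)=\iota^*\mu.
\end{align}
The \textbf{non-local extensions} associated to $Q$ are the following sets of operators on $\Hs_a$:
\begin{align*}
\B(\It)=\{\mu L(\xi,\It):\xi\in\Hs_a(I)\},\qquad\B'(\It)=\{\mu R(\xi,\It):\xi\in\Hs_a(I)\}.
\end{align*}
By Proposition \ref{cov}, $g\B(\It)g^{-1}=\B(g\It)$, and likewise for $\B'$.

\begin{pp}\label{haag}
$\B(\It)$ and $\B'(\It')$ are von Neumann algebras, each is the commutant of the other, and $\iota\Omega$
is cyclic and separating for both.
\end{pp}

\begin{proof}
For $\xi\in\Hs_a(I)$ and $\eta\in\Hs_a(I')$ write $A(\xi)=\mu L(\xi,\It)$ and $B(\eta)=\mu R(\eta,\It')$.
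Functoriality and the unit law give $A(\xi)\iota\Omega=\xi$ and $B(\eta)\iota\Omega=\eta$. They also give
$A(\iota x\Omega)=\pi_{a,I}(x)$ for $x\in\A(I)$, and similarly for $B$ and $\A(I')$. Write $L=L(\xi,\It)$
and $R=R(\eta,\It')$. By functoriality, locality and the axioms of $Q$,
\begin{gather*}
A(\xi)B(\eta)=\mu(\id\otimes\mu)LR=\mu(\mu\otimes\id)RL=B(\eta)A(\xi),\\
A(\xi)^*B(\eta)=L^*(\id\otimes\mu)(\mu^*\otimes\id)R=\mu L^*R\mu^*=\mu RL^*\mu^*=B(\eta)A(\xi)^*.
\end{gather*}
Conversely, let $Y$ commute with every $A(\xi)$. Then $Y\iota$ intertwines $\A(I)$, so
$\eta=Y\iota\Omega\in\Hs_a(I')$. By \eqref{swap}, $Y\xi=A(\xi)\eta=B(\eta)\xi$ for all $\xi\in\Hs_a(I)$,
and hence $Y=B(\eta)$. Thus $\B'(\It')$ is the commutant of the self-adjoint set $\B(\It)\cup\B(\It)^*$.
The same argument applies with $A$ and $B$ exchanged. The vector $\iota\Omega$ is cyclic for both
algebras, hence separating for both.
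\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $\xi\in\Hs_a(I)$, the adjoint of \eqref{eps} and functoriality give
\begin{align*}
A(\xi)^*\iota\Omega=L(\xi)^*(\epsilon^*\otimes\id_a)\coev_{\ovl a,a}\Omega
=L(\epsilon\xi)^*\coev_{\ovl a,a}\Omega=S_\It\epsilon\xi.
\end{align*}
Since $\epsilon$ is invertible and $\epsilon\Hs_a(I)=\Hs_{\ovl a}(I)$, the closed Tomita operator of
$(\B(\It),\iota\Omega)$ is $S_\It\epsilon$. Write $\epsilon=u|\epsilon|$. The morphisms $u$ and
$|\epsilon|$ intertwine $\G$, and hence $\Delta_\It^{\im t}$ by Theorem \ref{main1}(a). Therefore
\begin{align*}
S_\It\epsilon=(\J_\It u)\cdot(\Delta_\It^{1/2}|\epsilon|)
\end{align*}
is a polar decomposition. This gives the formulas for $D_\It^{\im t}$ and $\Theta^Q$. By Proposition
\ref{haag}, $D'_{\It'}=D_\It^{-1}$. As $\delta_{I'}(s)=\delta_I(-s)$ and every arg-valued interval is a
clockwise complement, the formula for $D'$ follows.

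The involution $\Theta^Q=\Theta u$ satisfies $\Theta^Qg=\Theta gu=(\rf g\rf)\Theta^Q$. Tomita's theorem
\cite[Ch.~VI]{Tak02} states that the modular conjugation of a von Neumann algebra conjugates it onto its
commutant. So $\Theta^Q\B(\Sp)\Theta^Q=\B'(\Sm)$. Conjugating by $\rf g\rf$ yields
$\Theta^Q\B(g\Sp)\Theta^Q=\B'(\rf g\Sp)$ for all $g\in\G$.
\end{proof}

\appendix
\section{M\"obius covariance of fusion products and duals}

We prove Proposition \ref{cov}. From the earlier sections we use only the axioms, Lemma \ref{prod} and
Proposition \ref{alg}.

\begin{proof}[Proof of (a)]
The formula $T\mapsto gTg^{-1}$ defines a bounded continuous representation of $\G$ on the finite
dimensional space $\Hom_\A(\Hs_i,\Hs_j)$. Such a representation is unitarizable, hence trivial. For
uniqueness, apply this to the identity map between two covariant structures on one module.
\end{proof}

Say that a unitary $u:\Hs_j\rightarrow\Hs_{j'}$ between modules \textbf{covers} $g\in\G$ if
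$u\pi_{j,I}(x)u^*=\pi_{j',gI}(gxg^{-1})$ for all $I$ and $x\in\A(I)$. Then $u\Hs_j(I)=\Hs_{j'}(gI)$, and
$L(u\xi,g\It)=uL(\xi,\It)g^{-1}$ on $\Hs_0$. If $v:\Hs_k\rightarrow\Hs_{k'}$ also covers $g$, set
\begin{align}\label{tensor}
(u\otimes v)L(\xi,\It)\eta=L(u\xi,g\It)v\eta\qquad(\xi\in\Hs_j(I),\ \eta\in\Hs_k).
\end{align}
By Lemma \ref{prod},
\begin{align}\label{gram}
L(\xi_2)^*L(\xi_1)|_{\Hs_k}=\pi_{k,I}(x),\qquad\text{where }x=L(\xi_2)^*L(\xi_1)|_{\Hs_0}\in\A(I).
\end{align}
Passing from $\xi_1,\xi_2,\It$ to $u\xi_1,u\xi_2,g\It$ replaces $x$ by $gxg^{-1}$. So \eqref{tensor}
preserves inner products, and by density it defines a unitary. By isotony and density, this unitary is
unchanged when $\It$ shrinks, so it is independent of $\It$. It covers $g$, because $L(\xi,\It)$
intertwines $\A(I')$ and $\It$ is arbitrary.

It is immediate from \eqref{tensor} that this operation respects composition and has $g|_{\Hs_0}$ as a
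unit. It is associative by Lemma \ref{prod}. By functoriality, for morphisms $T_1,T_2$ and unitaries
$u,v,u',v'$ covering $g$,
\begin{align}\label{nat}
(u'\otimes v')(T_1\otimes T_2)(u\otimes v)^*=u'T_1u^*\otimes v'T_2v^*.
\end{align}
In the two continuity arguments below, fix $\It_0$ with closure in $\It$ and $\xi\in\Hs_i(I_0)$, and let
$g$ be so close to $1$ that $g\It_0\subset\It$.

\begin{proof}[Proof of (b)]
Let $g$ act on $\Hs_i\boxtimes\Hs_j$ by $g\otimes g$. This is a unitary representation, and the covariance
of $L$ is \eqref{tensor}. For $\eta\in\Hs_j(I')$, \eqref{swap} gives
\begin{align*}
(g\otimes g-\id)L(\xi,\It)\eta=L(g\xi,\It)(g\eta-\eta)+R(\eta,\It')(g\xi-\xi).
\end{align*}
The norm of $L(g\xi,\It)=L(g\xi,g\It_0)$ is bounded uniformly in $g$ by \eqref{gram}. So the right side
tends to $0$ as $g\rightarrow1$, and the representation is strongly continuous. The covariance of $R$
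follows from the braiding axiom and (a).
\end{proof}

\begin{proof}[Proof of (c)]
Fix $g$. Twisting the action of $\A$ on $\Hs_{\ovl i}$ by $g$ gives a module $\Hs_l$ and a unitary
$v:\Hs_{\ovl i}\rightarrow\Hs_l$ covering $g$. By \eqref{nat}, the morphisms
$g\,\ev_{i,\ovl i}(g\otimes v)^*$ and $g\,\ev_{\ovl i,i}(v\otimes g)^*$ are standard evaluations between
$\Hs_i$ and $\Hs_l$. By their uniqueness, there is a unitary morphism $w:\Hs_l\rightarrow\Hs_{\ovl i}$ such
that $V(g)=wv$ satisfies
\begin{align*}
\ev_{i,\ovl i}(g\otimes V(g))=g\,\ev_{i,\ovl i}.
\end{align*}
Thus $V(g)$ covers $g$, and $g\otimes V(g)$ fixes $\coev_{i,\ovl i}\Omega$. By \eqref{tensor},
$V(g)S_\Jt\psi=S_{g\Jt}\,g\psi$ for all $\Jt$ and $\psi\in\Hs_i(J)$. Since
$S_\Jt\Hs_i(J)=\Hs_{\ovl i}(J)$ is dense, $V$ is a representation of $\G$. For $g$ near $1$ and
$\chi\in\Hs_{\ovl i}(I')$, Proposition \ref{alg}(e) gives
\begin{align*}
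\bk{\chi|V(g)S_{\It_0}\xi}=\bk{\chi|S_\It\,g\xi}=\bk{g\xi|F_{\It'}\chi},
\end{align*}
which is continuous in $g$. So $V$ is weakly, and hence strongly, continuous.
\end{proof}

\end{document}
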